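\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{A short proof of the separation theorem for longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Zhao proved that two longest cycles with $m$ common vertices can be separated by $O(m^{3/2})$ vertices. The core of their proof is a case analysis in which both cycles are rerouted at the same time.

We give a short proof of this theorem, with the same explicit bound and without the case analysis. One cycle is used only to certify that certain local changes lengthen the other, and two such changes are then combined into a single longer cycle. The only external tool is Menger's theorem. We also shorten the proof of their application to vertex-transitive graphs and improve its bound: any two longest cycles in a connected vertex-transitive graph on $n$ vertices share $\Omega((\ln n/\ln\ln n)^{2/3})$ vertices.
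\end{abstract}

\section{Introduction}
How many vertices must two longest cycles of a graph have in common? This question lies behind a conjecture of Smith on highly connected graphs and a problem of Babai on vertex-transitive graphs. Both can be approached through a statement valid in every graph: two longest cycles with few common vertices are separated by a small set. The purpose of this paper is to give a simple proof of such a statement.

\subsection{Background}
The following conjecture was recorded by Gr\"otschel~\cite{Gr}.

\begin{conjecture}[Smith]\label{conj:smith}
If $G$ is $k$-connected and $k\ge2$, then two longest cycles of $G$ always have at least $k$ common vertices.
\end{conjecture}

Let $m$ be the number of vertices shared by two longest cycles. By Menger's theorem, a separator of size $O(m^\alpha)$ between them gives the bound $\Omega(k^{1/\alpha})$ in Conjecture~\ref{conj:smith}. The exponent $\alpha=2$ goes back to Burr and Zamfirescu (see~\cite{CFG}). It was lowered to $5/3$ by G.~Chen, Faudree and Gould~\cite{CFG}, to $8/5$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, and to $3/2$ by Ma and Zhao~\cite{MZ}. A recent argument of D.~Chen~\cite{Ch} reaches $11/8$, using Ramsey's theorem, a Tur\'an-type theorem for subdivisions and a computer search.

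Ma, Ning and Zhao~\cite{MNZ} have now proved Conjecture~\ref{conj:smith} with $k/600$ in place of $k$. Their proof draws on the connectivity of the whole graph, and we know no way to deduce from their theorem a bound on separators in arbitrary graphs.

For connected vertex-transitive graphs on $n$ vertices, Babai~\cite{Ba} used intersections of longest cycles to find a cycle of length $\Omega(\sqrt n)$; a linear bound is now known~\cite{MZ2}. Motivated by a problem in~\cite{Ba}, Ma and Zhao~\cite{MZ} applied their separator theorem to show that two longest cycles in such a graph share $\Omega((\log_d n)^{1/3})$ vertices, where $d$ is the degree. They deduced the bound $\Omega((\ln n/\ln\ln n)^{1/3})$ for all degrees.

\subsection{Main results}
Our main contribution is a simpler proof of the separator theorem of~\cite{MZ}. We state it with the explicit bound obtained there.

\begin{thm}[Ma and Zhao~\cite{MZ}]\label{thm:sep}
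Let $X$ and $Y$ be longest cycles of a graph $G$ with exactly $m\ge1$ common vertices. Then some set of at most $\sqrt{10}\,m^{3/2}+3m/2$ vertices separates $X$ and $Y$.
\end{thm}

We keep the counting scheme of~\cite{MZ}, in which pairs of segments of $X$ with many connections through $Y$ are shown not to cross. The difficulty lies in this non-crossing property. In~\cite{MZ} it is proved by building two cycles that together cover $X\cup Y$, so the order of the attachments has to be controlled on $X$ and on $Y$ simultaneously. This requires dividing the $4$-cycles of an auxiliary graph into four types, excluding one type, selecting two $4$-cycles in a suitable position on $Y$, and checking four configurations of eight paths.

We treat $X$ and $Y$ separately. For a cycle $C$ that avoids their common vertices, consider the change in length when $X$ is replaced by the symmetric difference $X\sd C$. If $C$ leaves $X\cup Y$ and $Y\sd C$ is a cycle, then this change is positive, \emph{even when $X\sd C$ is disconnected}. The changes due to disjoint cycles add up. So we can certify two cycles $C,C'$ on $Y$ one at a time, ignoring their relative position there. On $X$, maximality forces $C$ to split $X$ in two, and $C'$ then joins the two parts. No types or configurations are needed.

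The two reroutings involved are the familiar $2$-opt and double-bridge moves for the travelling salesman problem (see~\cite{LK}). Comparing the lengths of more than two rerouted cycles has a precedent in the linear programs of~\cite{GLSTY}.

We also give a shorter proof of the second theorem of~\cite{MZ}, in a form that implies both of the intersection bounds for vertex-transitive graphs quoted above.

\begin{thm}\label{thm:vt}
In a connected vertex-transitive graph on $n$ vertices, any two longest cycles have $\Omega((\ln n/\ln\ln n)^{2/3})$ common vertices.
\end{thm}

Section~\ref{sec:prelim} fixes notation and records the length comparison. Section~\ref{sec:sep} completes the proof of Theorem~\ref{thm:sep}. Theorem~\ref{thm:vt} is proved in Section~\ref{sec:vt}, and Section~\ref{sec:remarks} extends Theorem~\ref{thm:sep} to longest paths and other subdivisions.

\section{Preliminaries}\label{sec:prelim}
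\subsection{Notation}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $|H|$ for the number of edges of a graph $H$, and $H\sd H'$ for the graph formed by the edges lying in exactly one of $H$ and $H'$. An \emph{$(A,B)$-path} meets $A$ only in its first vertex and $B$ only in its last. A vertex set \emph{separates} $A$ and $B$ if it meets every $(A,B)$-path. Menger's theorem says that the least size of such a set equals the largest number of disjoint $(A,B)$-paths.

Two disjoint longest cycles cannot be joined by two disjoint paths, since these paths and the longer arc of each cycle would form a longer cycle. Thus in the case $m=0$, omitted from Theorem~\ref{thm:sep}, one vertex suffices, and this case does not occur in a $2$-connected graph.

The following fact is immediate.

\begin{obs}\label{obs:merge}
If the intersection of two cycles is a single path with at least one edge, then their symmetric difference is a cycle.
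\end{obs}

\subsection{Segments and links}
Until the end of Section~\ref{sec:sep}, let $G,X,Y,m$ be as in Theorem~\ref{thm:sep}, and put $M=V(X)\cap V(Y)$.

\begin{prop}\label{prop:gain}
Let $C$ be a cycle in $G-M$ with an edge outside $X\cup Y$. If $Y\sd C$ is a cycle, then $|X\sd C|>|X|$.
\end{prop}

\begin{proof}
No edge of $C$ lies in both $X$ and $Y$. Hence
\[
|X\sd C|+|Y\sd C|=|X|+|Y|+2\,|E(C)\setminus E(X\cup Y)|>|X|+|Y|,
\]
while $|Y\sd C|\le|Y|$ because $Y$ is a longest cycle.
\end{proof}

The components of $X-M$ and of $Y-M$ are paths, called \emph{segments}. Each of the two cycles has at most $m$ segments. Number those of $X$ as $X_1,X_2,\dots$ in their order around $X$, and fix an orientation of $Y$. Take a largest family of disjoint $(X-M,Y-M)$-paths in $G-M$, and call its members \emph{links}. A link has at least one edge and meets $X\cup Y$ only in its ends. The next fact is standard (see~\cite{CFG,MZ}).

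\begin{prop}\label{prop:simple}
A segment of $X$ and a segment of $Y$ are joined by at most one link.
\end{prop}

\begin{proof}
Two such links, with the subpaths of the two segments between their ends, would form a cycle $C$ in $G-M$. By Observation~\ref{obs:merge}, both $X\sd C$ and $Y\sd C$ are cycles. By Proposition~\ref{prop:gain}, the first is longer than $X$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}
Let $i<j$. If a segment of $Y$ has links to both $X_i$ and $X_j$, then these two links and the subpath of the segment between them form a path from $X_i$ to $X_j$, which we call an \emph{$(i,j)$-ear}. Its \emph{direction} is forward or backward according as it follows or opposes the orientation of $Y$. An ear meets $X$ only in its ends, and ears through different segments of $Y$ are disjoint.

By Proposition~\ref{prop:simple}, each segment of $Y$ carries at most one $(i,j)$-ear. So any two $(i,j)$-ears are disjoint. Together with the subpaths of $X_i$ and $X_j$ between their ends, they \emph{span} a cycle in $G-M$.

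\begin{lemma}\label{lem:gain}
If $C$ is spanned by two $(i,j)$-ears of the same direction, then $|X\sd C|>|X|$.
\end{lemma}

\begin{proof}
Let the ears run along $Y$ from $v$ to $w$ and from $v'$ to $w'$. Their directions agree, so $v,w,v',w'$ lie on $Y$ in this cyclic order. Now $Y\sd C$ goes from $w$ along $Y$ to $v'$, through $X_i$ to $v$, back along $Y$ to $w'$, and through $X_j$ to $w$. It is therefore a cycle, and Proposition~\ref{prop:gain} applies.
\end{proof}

Call the pair $(i,j)$ \emph{heavy} if there are four $(i,j)$-ears of the same direction.

\begin{lemma}\label{lem:cross}
There are no heavy pairs $(i,j)$ and $(i',j')$ with $i<i'<j<j'$.
\end{lemma}

\begin{proof}
Suppose there are. Let $C$ be spanned by two $(i,j)$-ears of the same direction. Of four $(i',j')$-ears with a common direction, at least two avoid the two segments of $Y$ used by $C$. Let $C'$ be spanned by two such ears. Then $C$ and $C'$ are disjoint.

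The graph $X\sd C$ is $2$-regular and consists of two ears and two arcs of $X$, one containing $X_{i'}$ and the other $X_{j'}$. By Lemma~\ref{lem:gain} it is longer than $X$, so it is not a cycle. Hence it is the union of two disjoint cycles $D\supseteq X_{i'}$ and $D'\supseteq X_{j'}$. The cycle $C'$ meets each of $D,D'$ in a single path with at least one edge. Applying Observation~\ref{obs:merge} twice, we see that $(D\sd C')\sd D'=X\sd C\sd C'$ is a cycle. As $C$ and $C'$ are disjoint, Lemma~\ref{lem:gain} gives
\[
|X\sd C\sd C'|-|X|=\bigl(|X\sd C|-|X|\bigr)+\bigl(|X\sd C'|-|X|\bigr)>0,
\]
a contradiction.
\end{proof}

It remains to count the ears.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sep}]
If $(i,j)$ is heavy, then by Lemma~\ref{lem:cross} there cannot be both a heavy pair $(a,j)$ with $a<i$ and a heavy pair $(i,b)$ with $b>j$. So every heavy pair is the longest one ending at its right index or the longest one starting at its left index. Consequently there are at most $2m$ heavy pairs. A heavy pair has at most $m$ ears, and any other pair has at most six.

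Let $d_1,\dots,d_m$ be the numbers of links at the segments of $Y$, with zeros added if necessary. Any two links at the same segment of $Y$ give an ear, so
\[
\sum_{k=1}^m\binom{d_k}{2}\le 2m\cdot m+6\binom m2=5m^2-3m.
\]
It follows that $\sum_k(d_k-\frac12)^2\le10m^2$. By the Cauchy--Schwarz inequality, the number of links is $\sum_k d_k\le\sqrt{10}\,m^{3/2}+m/2$. By Menger's theorem, this many vertices separate $X-M$ and $Y-M$ in $G-M$. Together with $M$, they separate $X$ and $Y$ in $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:vt}}\label{sec:vt}
As in~\cite{MZ}, we apply a structure theorem of DeVos and Mohar and then lengthen a cycle by translating a part of it. Two changes shorten the argument and improve the bound. We record only how the ends of the translated paths are paired, and we bound the diameter by an isoperimetric inequality that does not involve the degree.

Let $s,t$ be positive integers. A graph is \emph{$(s,t)$-ring-like} if its vertex set is partitioned into \emph{blocks} $B_i$ $(i\in\mathbb Z_N)$ of size $s$ such that adjacent vertices lie in blocks at cyclic distance at most $t$, and every automorphism permutes the blocks by a map of the form $i\mapsto c+i$ or $i\mapsto c-i$. We write $\partial A$ for the set of vertices outside $A$ that have a neighbour in $A$. We use three known results, all of which predate~\cite{MZ}.

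\begin{thm}\label{thm:known}
Let $G$ be a connected vertex-transitive graph on $n\ge3$ vertices. Let $A$ be a non-empty vertex set such that $G[A]$ is connected, $|A|\le n/2$ and $|\partial A|\le k$.
\begin{itemize}
\item[(1)] {\rm(Babai~\cite{Ba})} $G$ has a cycle of length at least $\sqrt n$.
\item[(2)] {\rm(Babai and Szegedy~\cite{BS}; see~\cite[Theorem~1.11]{DM})} $\operatorname{diam}(G)\ge|A|/k-1$.
\item[(3)] {\rm(DeVos and Mohar~\cite[Theorem~1.9]{DM})} If $\operatorname{diam}(G)\ge31(k+1)^2$ and $|A|>2k^3+k^2$, then $G$ is $(s,t)$-ring-like with $st\le k/2$, and $A$ lies in a union $Q$ of consecutive blocks with $|Q\setminus A|\le k^3/2+k^2$.
\end{itemize}
\end{thm}

The next lemma shows that a longest cycle leaves no large gap in the ring.

\begin{lemma}\label{lem:gap}
Let $G$ be vertex-transitive and $(s,t)$-ring-like. Put $q=(st)^{2st}$ and $L=2t(q+2)$. If $X$ is a longest cycle of $G$ and $|X|>sL$, then $X$ meets at least one of any $L$ consecutive blocks.
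\end{lemma}

\begin{proof}
Suppose not. Number the blocks $B_0,\dots,B_{N-1}$ so that $X$ meets $B_0$ and avoids the last $L$ blocks. Along an edge of $X$, the index then changes by at most $t$ as an integer. Since $|X|>sL$, some vertex of $X$ lies in a block of index at least $L$.

An automorphism taking $B_0$ to $B_1$ acts as $i\mapsto i+1$ or $i\mapsto1-i$, and one taking $B_1$ to $B_2$ acts as $i\mapsto i+1$ or $i\mapsto3-i$. Taking a square or a product, we obtain an automorphism $g$ that acts as $i\mapsto i+2$.

Put $Z_u=B_u\cup\dots\cup B_{u+t-1}$ and $R_u=B_{u+t}\cup\dots\cup B_{N-1}$, and consider the $q+1$ values $u=2t,4t,\dots,2t(q+1)$. For each of them, $X$ meets both $B_0$ and $R_u$, so it meets $Z_u$ at least twice. Call a subpath of $X$ a \emph{$u$-path} if its ends lie in $Z_u$ and its interior is non-empty and lies in $R_u$. The interiors of the $u$-paths partition $V(X)\cap R_u$. No two $u$-paths have the same pair of ends, because $X$ meets $B_0$. Joining the two ends of each $u$-path by an edge gives a graph $H_u$ on $Z_u$ of maximum degree at most two.

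There are at most $q$ graphs of maximum degree at most two on the $st$ vertices of $Z_0$. So two of the graphs $g^{-u/2}(H_u)$ coincide. In other words, there are $u<v$ such that $h=g^{(v-u)/2}$ maps $H_u$ onto $H_v$. In $X$, replace each $v$-path by the path with the same ends that is the image under $h$ of a $u$-path. The new interiors are pairwise disjoint. They lie in $R_v$, since $v-u<L$ and $X$ avoids the last $L$ blocks. The result is therefore a cycle, of length
\[
|X|-|V(X)\cap R_v|+|V(X)\cap R_u|.
\]
This exceeds $|X|$, because $R_u$ contains the disjoint sets $R_v$ and $Z_v$, and $X$ meets $Z_v$. We have reached a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:vt}]
Let $X,Y$ be longest cycles in a connected vertex-transitive graph $G$ on $n$ vertices, and let $m=|V(X)\cap V(Y)|$. Some vertex of $G$ is not a cut vertex, so none is, and hence $m\ge1$. By Theorem~\ref{thm:sep}, a set $S$ of at most $k:=\lfloor5m^{3/2}\rfloor\ge5$ vertices separates $X$ and $Y$. We show that $\sqrt n<k^{k+7}$. This gives $k=\Omega(\ln n/\ln\ln n)$, and the theorem follows.

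Suppose that $\sqrt n\ge k^{k+7}$. By Theorem~\ref{thm:known}(1), each of $X-S$ and $Y-S$ contains a path with at least $(\sqrt n-k)/k>k^{k+5}$ vertices. These two paths lie in different components of $G-S$, one of which has at most $n/2$ vertices. Let $A$ be the vertex set of this component. By symmetry we may assume that $A$ meets $Y$, and so avoids $X$.

We have $|\partial A|\le k$ and $|A|>k^{k+5}$, so $\operatorname{diam}(G)\ge31(k+1)^2$ by Theorem~\ref{thm:known}(2). By Theorem~\ref{thm:known}(3), $G$ is $(s,t)$-ring-like with $st\le k/2$, and $A$ lies in a union $Q$ of consecutive blocks with $|Q\setminus A|\le k^3$. In particular, $X$ has at most $k^3$ vertices in $Q$. With $L$ as in Lemma~\ref{lem:gap}, we have $sL\le k((k/2)^k+2)\le k^{k+1}<|X|$. That lemma now shows that $Q$ has fewer than $(k^3+1)L$ blocks. Hence $|A|<(k^3+1)k^{k+1}<k^{k+5}$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
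Ma and Zhao~\cite{MZ} also state a version of Theorem~\ref{thm:sep} for \emph{maximum $R$-subdivisions}, that is, subdivisions of a fixed multigraph $R$ in $G$ with as many vertices as possible. Longest paths are the case where $R$ is a single edge. Their proof is a sketch that leaves $32$ configurations to be checked. Our argument carries over with no cases.

\begin{thm}
If two maximum $R$-subdivisions $X,Y$ in a graph $G$ have $m\ge1$ common vertices, then $O_R(m^{3/2})$ vertices separate them.
\end{thm}

\begin{proof}
Let $M$ consist of the common vertices and the branch vertices of $X$ and $Y$, so that $|M|\le m+2|V(R)|$. Take a largest family of disjoint $(X-M,Y-M)$-paths in $G-M$. For $e,f\in E(R)$, let $X^e$ and $Y^f$ be the paths or cycles representing $e$ in $X$ and $f$ in $Y$. Close each of them, if it is a path, to a cycle by adding an auxiliary edge between its ends.

Apply Sections~\ref{sec:prelim} and~\ref{sec:sep} to $X^e$, $Y^f$ and the members of the family joining them, with $|M|$ in place of $m$. Maximality was used there only to say that a cycle obtained from one of the two cycles, by symmetric differences with cycles made of links and subpaths of segments, is no longer than the original. This remains true. Indeed, such a cycle retains the branch vertices and any auxiliary edge of the original, and it is otherwise disjoint from the rest of the subdivision. It therefore gives another $R$-subdivision in $G$.

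Thus at most $\sqrt{10}\,|M|^{3/2}+|M|/2$ members of the family join $X^e$ to $Y^f$. Sum over $e$ and $f$, apply Menger's theorem, and add $M$ to the separator.
\end{proof}

Our proof uses only cycles through at most two segments of $X$, and it does not reach the exponent $11/8$ of~\cite{Ch}. Proposition~\ref{prop:gain} holds for cycles through any number of segments. It may therefore be of use for the question, raised in~\cite{BCPS}, of whether $O(m)$ vertices always suffice in Theorem~\ref{thm:sep}.

\begin{thebibliography}{99}
\bibitem{Ba} L.~Babai. Long cycles in vertex-transitive graphs. \emph{J. Graph Theory} 3 (1979), 301--304.

\bibitem{BS} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

\bibitem{BCPS} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner. Towards the Lov\'asz conjecture via sublinear expanders. arXiv:2606.09742, 2026.

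\bibitem{Ch} D.~M.~Chen. An improved bound for Smith's longest cycles conjecture via a forbidden subdivision. arXiv:2608.30353, 2026.

\bibitem{CFG} G.~Chen, R.~J.~Faudree and R.~J.~Gould. Intersections of longest cycles in $k$-connected graphs. \emph{J. Combin. Theory Ser. B} 72 (1998), 143--149.

\bibitem{DM} M.~DeVos and B.~Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885, 2011.

\bibitem{GLSTY} C.~Groenland, S.~Longbrake, R.~Steiner, J.~Turcotte and L.~Yepremyan. Longest cycles in vertex-transitive and highly connected graphs. \emph{Bull. Lond. Math. Soc.} 57 (2025), 2975--2990.

\bibitem{Gr} M.~Gr\"otschel. On intersections of longest cycles. In \emph{Graph Theory and Combinatorics} (B.~Bollob\'as, ed.), Academic Press, 1984, 171--189.

\bibitem{LK} S.~Lin and B.~W.~Kernighan. An effective heuristic algorithm for the traveling-salesman problem. \emph{Oper. Res.} 21 (1973), 498--516.

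\bibitem{MNZ} J.~Ma, B.~Ning and Z.~Zhao. Longest cycles intersect linearly in highly connected graphs. arXiv:2609.20724, 2026.

\bibitem{MZ} J.~Ma and Z.~Zhao. Intersections of longest cycles in vertex-transitive and highly connected graphs. arXiv:2508.17438, 2025.

\bibitem{MZ2} J.~Ma and Z.~Zhao. Linear circumference in vertex-transitive graphs. arXiv:2610.02053, 2026.
\end{thebibliography}

\end{document}
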